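\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\def\ground{\mathbf{k}}
\def\id{\operatorname{id}}

\begin{document}
\begin{abstract}
We determine the differential graded algebras whose modules satisfy a Homological Perturbation Lemma: a perturbation formula exists if and only if its linear term does, and it is then given by an explicit fixed point equation. For an arbitrary differential graded bialgebra in characteristic zero, the linear term also decides whether there is a multiplicative formula; this fails in every positive characteristic. We classify the algebras for which the decomposition theorem of Chuang and Lazarev holds, and show that its gauge transformation cannot be grouplike for any bialgebra other than the ground field.
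\end{abstract}
\title{On the perturbation algebra of a differential graded algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
The Homological Perturbation Lemma (HPL) says that a contraction of a complex survives a small change of the differential, and it supplies formulae for the new contraction; see \cite{Cra} for an account and \cite{GLS,HK} for the version compatible with products. Chuang and Lazarev \cite{CL} derived it from a statement about a single algebra. Contractions are modules over a three-dimensional differential graded bialgebra. After adjoining a universal perturbation $x$ and localizing, they found an involution that respects the coproduct and turns the differential $d$ into $d+[x,-]$. They also showed that $x$ is gauge equivalent to the transferred perturbation, which is the abstract form of the decomposition theorem. Huebschmann \cite{Hue} extended the involution, without the coproduct, to the larger algebra governing pseudocontractions, and Vok\v{r}\'{\i}nek \cite{Vok} studied the functoriality of the HPL. Earlier, Markl \cite{Mar} had proved a perturbation lemma for strong homotopy equivalences, shown that there is none for ordinary ones, and explained the difference by homotopy invariance. Each of these results concerns one particular structure.

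Here the three-dimensional bialgebra is replaced by an arbitrary differential graded algebra or bialgebra $H$, and we find exactly when the theorems of \cite{CL} remain true. The linear term of a perturbation formula is a derivation satisfying one linear equation; we call such a derivation a \emph{connection}. We prove that every connection is the linear term of an explicit perturbation formula (Theorem \ref{main}). If the connection is flat, the formula defines an involution of a localization (Theorem \ref{flat}); the involutions of \cite{CL} and \cite{Hue} are two instances. The multiplicative problem is more delicate. In characteristic zero, every connection compatible with the coproduct is the linear term of a multiplicative formula (Theorem \ref{mult}). In each positive characteristic we give a counterexample (Proposition \ref{charp}); there flatness is still sufficient, but we have no necessary and sufficient condition. The decomposition theorem holds precisely when $H$ is acyclic or is the product of an acyclic algebra and a matrix algebra with one-dimensional cohomology (Theorem \ref{gauge}), and it has no multiplicative version unless $H$ is the ground field (Corollary \ref{nogroup}). Finally, the first order criterion holds for any map of graded algebras (Theorem \ref{relative}), and this covers Markl's lemma as well.

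Several of our tools have precedents. The treatment of the HPL as a fixed point problem goes back to Barnes and Lambe \cite{BL}. A connection is a special kind of double derivation \cite{CBEG}, and double derivations are viewed as infinitesimal automorphisms of a free product in \cite{GS}. The lifting of homomorphisms by means of the universal derivation is in the spirit of Cuntz and Quillen \cite{CQ}. We do not consider the extensions of the HPL in two other directions, to algebras over operads \cite{Berg} and to curved complexes \cite{Hog}.

\subsection{Notation and conventions}
The ground field $\ground$ has arbitrary characteristic unless we say otherwise. Gradings are cohomological and by $\mathbb Z$, and `dg' stands for `differential graded'. Algebras are associative and unital. Commutators, derivations and $\Hom$ are meant in the graded sense, and maps of algebras have degree $0$. A \emph{complete} algebra is a graded algebra $E$ with a multiplicative filtration $E=F^0\supset F^1\supset\cdots$ such that $E=\varprojlim E/F^n$ in each degree; in the dg case the $F^n$ are subcomplexes. A \emph{biderivation} of a bialgebra is a derivation that is also a coderivation.

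An element $y$ of degree $1$ in a dg algebra $E$ is Maurer--Cartan (MC) if $dy+y^2=0$. We then write $E^y$ for $E$ with the differential $d^y=d+[y,-]$. For an invertible $g$ of degree $0$, put $g\cdot y=gyg^{-1}-d(g)g^{-1}$. Conjugation by $g$ is an isomorphism of dg algebras $E^y\to E^{g\cdot y}$.

Section \ref{connections} introduces perturbation formulae and connections, with examples. Section \ref{results} contains the general HPL, followed by its localized and multiplicative forms, the results on gauge equivalence, and the extension to diagrams.

\section{Perturbation formulae and connections}\label{connections}
Throughout, $H$ is a dg algebra. The following construction is that of \cite{CL} with $H$ left arbitrary.

\begin{defi}
The \emph{perturbation algebra} of $H$ is the free product $A=H*\ground[x]$, where $|x|=1$ and $dx=-x^2$. The span $A_n\cong H^{\otimes(n+1)}$ of the words containing $x$ exactly $n$ times is the part of \emph{weight} $n$, and $\tilde A$ is the completion of $A$ with respect to the weight. If $H$ is a dg bialgebra, we make $A$ into one by declaring $x$ primitive.

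A \emph{perturbation formula} for $H$ is a map of dg algebras $\phi:H\to\tilde A^x$ whose weight zero part is the identity. It is \emph{multiplicative} if $H$ is a dg bialgebra and $\Delta\phi=(\phi\otimes\phi)\Delta$.
\end{defi}

\begin{rem}
Let $E$ be a complete dg algebra, $\rho:H\to E$ a dg algebra map and $y\in F^1$ an MC element. Substituting $y$ for $x$ in a perturbation formula gives a dg algebra map $H\to E^y$ congruent to $\rho$ modulo $F^1$. Conversely, if such a map exists for all $E$, $\rho$ and $y$, then the case $E=\tilde A$ gives a perturbation formula. When $E$ consists of the filtered endomorphisms of a complete filtered complex $V$, the conclusion is that an action of $H$ on $(V,d)$ deforms to an action on $(V,d+y)$. A multiplicative formula commutes with tensor products of modules. Hence, if $V$ has an $H$-linear product and $y$ is a derivation, the product is also linear for the new action.
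\end{rem}

Let $d_0$ be the differential on $A$ that agrees with $d$ on $H$ and kills $x$. It preserves the weight. We always regard $A_n$ as a dg $H$-bimodule with the differential $d_0$.

\begin{defi}
A \emph{connection} on $H$ is a derivation $\theta:H\to A_1$ of degree $0$ such that
\begin{equation}\label{conn}
d_0\theta(a)-\theta(da)+[x,a]=0\qquad(a\in H).
\end{equation}
We write $\theta(a)=a'xa''$, suppressing the summation. The connection is \emph{flat} if $\theta(a')xa''=a'x\theta(a'')$ in $A_2$ for all $a$. It is \emph{multiplicative} if $H$ is a dg bialgebra and $\Delta\theta=(\theta\otimes\id+\id\otimes\theta)\Delta$.
\end{defi}

In each of these three conditions the difference of the two sides is a derivation, so it is enough to check them on generators. Flatness is coassociativity of $a\mapsto a'\otimes a''$; up to signs, it makes $H$ an infinitesimal bialgebra in the sense of \cite{JR,Agu}.

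Let $\mu:A_1\to H$ be the bimodule map of degree $-1$ with $\mu(x)=1$, so that $\mu(axb)=(-1)^{|a|}ab$. Call $H$ \emph{semifree} if it is free as a graded algebra on a well-ordered set of generators, and the differential of each generator is a polynomial in the preceding ones.

\begin{prop}\label{first}\
\begin{enumerate}
\item The weight one part of a (multiplicative) perturbation formula is a (multiplicative) connection.
\item If $H$ has a connection, then its cohomology is spanned by the class of $1$, and so is $\ground$ or $0$. The converse holds if $H$ is semifree.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), take the weight one parts of the identities $\phi(ab)=\phi(a)\phi(b)$, $d^x\phi=\phi d$ and $\Delta\phi=(\phi\otimes\phi)\Delta$.

If $a$ is a cocycle, then $[x,a]$ is a coboundary in $A_1$ by (\ref{conn}). By the K\"unneth theorem $1\otimes[a]=[a]\otimes1$, so $[a]$ is a multiple of $[1]$. Conversely, if the cohomology of $H$ is spanned by $[1]$, then $\mu$ is a surjective quasi-isomorphism. Its kernel $K$ is an acyclic bimodule containing every $[x,a]$. Suppose that $\theta$ has been defined on the generators preceding $v$, takes values in $K$ and satisfies (\ref{conn}) there. Then $\theta(dv)-[x,v]$ is a cocycle in $K$, and we choose $\theta(v)\in K$ to bound it.
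\end{proof}

\begin{example}\label{hodge}
The bialgebra of \cite{CL}, which we call the \emph{Hodge bialgebra}, has generators $s,t$ of degrees $-1,0$, with
\begin{gather*}
s^2=st=ts=0,\quad t^2=t,\quad ds=1-t,\quad dt=0,\\
\Delta t=t\otimes t,\quad \Delta s=s\otimes1+t\otimes s.
\end{gather*}
The pseudocontraction algebra of \cite{Hue} has the same generators and differential, but only the relations $s^2=0$ and $st=ts$. In both cases
\begin{equation}\label{hodgeconn}
\theta(s)=-sxs,\qquad\theta(t)=-sxt-txs
\end{equation}
respects the relations and satisfies (\ref{conn}). This connection is flat: both sides of the flatness condition are $sxsxs$ on $s$, and $sxsxt+sxtxs+txsxs$ on $t$. On the Hodge bialgebra it is also multiplicative, because
\begin{gather*}
\Delta(sxt)=sxt\otimes t+t\otimes sxt,\qquad\Delta(txs)=txs\otimes t+t\otimes txs,\\
\Delta(sxs)=sxs\otimes1+(sxt+txs)\otimes s+t\otimes sxs.
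\end{gather*}
\end{example}

\begin{example}
The cohomological condition is not sufficient in general. Let $H=\ground\oplus\mathfrak m$, where $\mathfrak m^2=0$ and $\mathfrak m$ is acyclic and nonzero. For a derivation $\theta:H\to A_1$ of degree $0$ and $a\in\mathfrak m$, write $\theta(a)\equiv\lambda(a)x+l(a)x+xr(a)$ modulo $\mathfrak mx\mathfrak m$, with $\lambda(a)\in\ground$ and $l(a),r(a)\in\mathfrak m$. The identity $\theta(a)b+a\theta(b)=0$ for $a,b\in\mathfrak m$ gives $\lambda=0$ and $l(a)xb=-axr(b)$. Thus $l(a)$ is a multiple of $a$, and since $l$ has degree $-1$ we get $l=r=0$. So $\theta(\mathfrak m)\subset\mathfrak mx\mathfrak m$, and (\ref{conn}) fails.
\end{example}

\begin{example}
A bialgebra may have a connection but no multiplicative one. Omit the relation $s^2=0$ from the Hodge bialgebra. The result is a dg bialgebra with basis $1,t,s,s^2,\dots$. For $w=xs-sxt$, the element $x+d_0w=txt$ commutes with $H$, so $[w,-]$ is a connection.

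Suppose that $\theta$ is a multiplicative connection. For degree reasons $\theta(s)$ is a combination of $sxs$, $s^2x$, $xs^2$, $s^2xt$ and $txs^2$. In the $A_1\otimes H$ components of their coproducts, the coefficients of $s^2$ in the second factor are $-txt$, $tx$, $xt$, $0$ and $0$. In $\theta(s)\otimes1+\theta(t)\otimes s$ this coefficient is $0$. So only the last two elements occur, and $d_0\theta(s)=0$. Now (\ref{conn}) gives $\theta(t)=-[x,s]$, whereas $t^2=t$ forces $(1-t)\theta(t)(1-t)=0$, a contradiction. Thus the side condition $s^2=0$ cannot be dropped from the multiplicative HPL.
\end{example}

\section{The Perturbation Lemma for an arbitrary dg algebra}\label{results}
\subsection{The first order criterion}
Fix a connection $\theta$. Let $E$ be a graded algebra and $y\in E$ an element of degree $1$. For $f,g\in\Hom(H,E)$ with $g$ of degree $0$, put
\[(f*_yg)(a)=f(a')\,y\,g(a'').\]
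Given an algebra map $\rho:H\to E$, define an operator $R$ on $\Hom(H,E)$ by $Rf=f*_y\rho$. We call $y$ \emph{small} (relative to $\rho$) if $1-R$ is bijective. This holds, for example, if $E$ is complete and $y\in F^1$. For small $y$ there is a unique solution $\phi$ of the equation
\begin{equation}\label{fix}
\phi=\rho+\phi*_y\rho .
\end{equation}

\begin{prop}\label{fixed}
If $y$ is small, the solution $\phi$ of (\ref{fix}) is an algebra map. If moreover $\rho$ is a map of dg algebras and $y$ is MC, then $\phi:H\to E^y$ is a map of dg algebras.
\end{prop}
\begin{proof}
For $f\in\Hom(H,E)$ define $\hat f:A_1\to E$ by $\hat f(axb)=f(a)y\rho(b)$, so that $Rf=\hat f\theta$. Since $\theta(1)=0$, we have $\phi(1)=1$. Next,
\begin{align*}
\phi(ab)&=\rho(a)\rho(b)+\hat\phi(\theta(a)b)+\hat\phi(a\theta(b))=\phi(a)\rho(b)+\phi(ab')y\rho(b''),\\
\phi(a)\phi(b)&=\phi(a)\rho(b)+\phi(a)\phi(b')y\rho(b'').
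\end{align*}
Hence for each $a$ the map $b\mapsto\phi(ab)-\phi(a)\phi(b)$ is fixed by $R$, and so it vanishes.

For the second claim put $f=d^y\phi-\phi d$. The MC equation gives
\[d^y(y\rho(b))=-y\rho(db)+(-1)^{|b|}y\rho(b)y.\]
Therefore, for $m=axb$ and hence for every homogeneous $m\in A_1$,
\[d^y\hat\phi(m)=\hat\phi(d_0m)+\hat f(m)-(-1)^{|m|}\hat\phi(m)y.\]
Take $m=\theta(a)$, so that $\hat\phi(m)=\phi(a)-\rho(a)$. The left side is
\[d^y\phi(a)-\rho(da)-y\rho(a)+(-1)^{|a|}\rho(a)y.\]
By (\ref{conn}) we have $\hat\phi(d_0m)=\phi(da)-\rho(da)-y\rho(a)+(-1)^{|a|}\phi(a)y$, so the right side is
\[\phi(da)-\rho(da)-y\rho(a)+(-1)^{|a|}\rho(a)y+(Rf)(a).\]
Thus $f=Rf$, and $f=0$.
\end{proof}

We can now prove the abstract HPL in its general form.

\begin{theorem}\label{main}
The following conditions on a dg algebra $H$ are equivalent.
\begin{enumerate}
\item $H$ has a connection.
\item $H$ has a perturbation formula.
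\item There is a continuous isomorphism of dg algebras $\phi:\tilde A\to\tilde A^x$ with $\phi(x)=-x$ and $\phi(a)\equiv a$ modulo positive weight for $a\in H$.
\end{enumerate}
A connection $\theta$ is the weight one part of the formula determined by $\phi(a)=a+\phi(a')xa''$. If $\operatorname{char}\ground\ne2$, the isomorphism in (3) can be chosen to be an involution; if there is a multiplicative formula, it can be chosen to respect $\Delta$ as well.
\end{theorem}
\begin{proof}
Proposition \ref{first} gives (2)$\Rightarrow$(1), Proposition \ref{fixed} with $E=\tilde A$ gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(2) is clear. Given a formula $\phi$, extend it continuously by $\phi(x)=-x$. It acts by $(-1)^n$ on the $n$th graded piece of the weight filtration, so it is bijective. Since $\phi(dx)=-x^2=d^x(-x)$, we have $\phi d=d^x\phi$. This proves (3), and the extension respects $\Delta$ if the formula does.

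It follows that $\phi d^x=d^x\phi-[x,\phi(-)]=d\phi$. So the automorphism $\phi^2$ commutes with $d$ and fixes $x$, and $\phi^2-\id$ raises the weight. Put $u=\exp(-\frac12\log\phi^2)$ in characteristic $0$, and $u=\lim_k(\phi^2)^{(p^k-1)/2}$ in odd characteristic $p$. Then $u$ is an algebra automorphism that fixes $x$, commutes with $d$ and $\phi$, respects $\Delta$ if $\phi$ does, and satisfies $u^2=\phi^{-2}$. The required involution is $\phi u$.
\end{proof}

In particular, by Proposition \ref{first}, a semifree dg algebra satisfies the HPL if and only if its cohomology is $\ground$ or $0$.

\subsection{Flat connections and localization}
For a flat connection no completion is needed, and there is no restriction on the characteristic.

\begin{theorem}\label{flat}
Let $\theta$ be a flat connection on $H$.
\begin{enumerate}
\item There is a map of graded algebras $A\to\hat A$ such that an algebra map $A\to E$ extends to $\hat A$ if and only if the image of $x$ is small, and the extension is then unique.
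\item The differential extends to $\hat A$. The solution of (\ref{fix}) extends to an involution $\phi$ of $\hat A$ with $\phi(x)=-x$ and $\phi d=d^x\phi$.
\item If $\theta$ is multiplicative, then $\hat A$ is a dg bialgebra and $\phi:\hat A\to\hat A^x$ is an isomorphism of dg bialgebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Flatness gives $(f*_yg)*_zh=f*_y(g*_zh)$. For an algebra map $\rho:H\to E$ and a linear map $\sigma:H\to E$ of degree $0$, write $\rho\xrightarrow{y}\sigma$ if
\[\sigma-\rho=\sigma*_y\rho=\rho*_y\sigma.\]
In that case the operator $R'f=f*_y\sigma$ satisfies $RR'=R'R=R'-R$, so $1+R'$ is inverse to $1-R$. Conversely, if $y$ is small and $\sigma$ solves (\ref{fix}), then $\sigma-\rho-\rho*_y\sigma$ is fixed by $R$ and so vanishes. Thus $y$ is small if and only if $\rho\xrightarrow{y}\sigma$ for some $\sigma$. This $\sigma$ is unique, and it is an algebra map by Proposition \ref{fixed}.

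Let $\iota:H\to A$ be the inclusion. Define $\hat A$ by adjoining to $A$ symbols $\phi(a)$, linear in $a\in H$, subject to the relations $\iota\xrightarrow{x}\phi$. Then (1) holds. In particular, algebra maps out of $\hat A$ are determined by their restrictions to $A$. So are derivations along such maps, since they amount to algebra maps into square-zero extensions.

The relation $\iota\xrightarrow{x}\phi$ is the same as $\phi\xrightarrow{-x}\iota$. Hence the map $A\to\hat A$ given by $a\mapsto\phi(a)$, $x\mapsto-x$ extends to $\hat A$, and the extension sends $\phi(a)$ to $a$. It is therefore an involution. To extend $d$, consider the algebra map $b\mapsto b+\varepsilon\,db$ from $A$ to $\ground[\varepsilon]/(\varepsilon^2)\otimes\hat A$, where $|\varepsilon|=-1$. For this map $1-R$ is block triangular, and both diagonal blocks are the operator $1-R$ for $\hat A$. So the map extends to $\hat A$, and $d$ extends to a derivation. The derivations $d^2$ and $\phi d-d^x\phi$ vanish on $A$, the latter by Proposition \ref{fixed}, and so they vanish on $\hat A$. This proves (2).

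For (3) we need two observations. First, $\rho\xrightarrow{y}\sigma\xrightarrow{z}\tau$ implies $\rho\xrightarrow{y+z}\tau$. Indeed,
\begin{align*}
\tau-\rho&=\tau*_z\sigma+\sigma*_y\rho\\
&=\tau*_z\rho+(\tau*_z\sigma+\sigma)*_y\rho=\tau*_{y+z}\rho,
\end{align*}
and the other equality is the mirror image of this one. Second, for algebra maps $f,g,h:H\to E$,
\[\big((f\otimes h)\Delta\big)*_{y\otimes1}\big((g\otimes h)\Delta\big)=\big((f*_yg)\otimes h\big)\Delta.\]
To see this, let $F(axb)=f(a)yg(b)$, and apply $F\otimes h$ to the $A_1\otimes H$ component of the identity expressing that $\theta$ is multiplicative. The same argument applies in the other tensor factor. Hence, in $\hat A\otimes\hat A$,
\[(\iota\otimes\iota)\Delta\xrightarrow{x\otimes1}(\phi\otimes\iota)\Delta\xrightarrow{1\otimes x}(\phi\otimes\phi)\Delta.\]
So $\Delta(x)$ is small, $\Delta$ extends to $\hat A$, and $\Delta\phi=(\phi\otimes\phi)\Delta$ on $H$. The counit extends because $0$ is small. All the remaining identities are equalities of algebra maps or of derivations that hold on $A$, so they hold on $\hat A$.
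\end{proof}

\begin{example}\label{classical}
For the two algebras of Example \ref{hodge}, $R$ is triangular with respect to the basis $1,s,t$, respectively $1,s,t,ts,t^2,t^2s,\dots$. Each diagonal entry of $1-R$ is the identity or right multiplication by $1+xs$. So $x$ is small when $1+xs$ is invertible; conversely, if $x$ is small then $1-x\phi(s)$ is inverse to $1+xs$. Thus $\hat A$ is the localization at $1+xs$. Put $\alpha=(1+sx)^{-1}$ and $\beta=(1+xs)^{-1}$. Equation (\ref{fix}) reads
\[\phi(s)=s-\phi(s)xs,\qquad\phi(t)=t-\phi(s)xt-\phi(t)xs,\]
whence $\phi(s)=s\beta$ and $\phi(t)=\alpha t\beta$. In these cases Theorem \ref{flat} is \cite[Proposition 3.4 and Theorem 3.5(1)]{CL} and, over a field, \cite[Theorem 4.3]{Hue}.
\end{example}

\subsection{The multiplicative Perturbation Lemma}
Let $H$ be a dg bialgebra. Without flatness, the argument above does not show that the solution of (\ref{fix}) is multiplicative, and we construct a formula in a different way. Let $\mathfrak b_n$ be the complex of biderivations of $A$ that kill $x$ and raise the weight by $n$, with the differential $[d_0,-]$. By restriction, its elements are the same as derivations $\psi:H\to A_n$ such that $\Delta\psi=(\psi\otimes\id+\id\otimes\psi)\Delta$. The main step is to show that all obstruction groups vanish.

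\begin{lem}\label{euler}
If $H$ has a multiplicative connection, then multiplication by $n$ on $\mathfrak b_n$ is null-homotopic.
\end{lem}
\begin{proof}
The idea is to insert the weight operator into the connection in place of $x$. Let $B=A*\ground[y]$, where $y$ is primitive of degree $0$ and $d_0y=0$. Extend elements of $\mathfrak b_n$ to biderivations of $B$ that kill $y$. Define derivations $\partial$, $\nu$ and $\Theta$ of $B$, all killing $y$, by
\[\partial|_H=0,\quad\partial x=y;\qquad\nu|_H=0,\quad\nu x=[y,x];\qquad\Theta|_H=\partial\theta,\quad\Theta x=0.\]
Here $\partial$ is a biderivation of degree $-1$ with $[d_0,\partial]=0$. Since $\theta$ is multiplicative, $\Theta$ is also a biderivation of degree $-1$. Applying $\partial$ to (\ref{conn}) gives $[d_0,\Theta](a)=[y,a]$ for $a\in H$, and hence $[d_0,\Theta]=\ad_y-\nu$. Any $\psi\in\mathfrak b_n$ commutes with $\ad_y$, so the Jacobi identity gives
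\begin{equation}\label{jacobi}
[d_0,[\Theta,\psi]]+[\Theta,[d_0,\psi]]=-[\nu,\psi].
\end{equation}
The restriction of the right side to $H$ is $-\nu\psi$.

Let $N$ be the biderivation of $A$ that multiplies $A_m$ by $m$. Make $A$ a left $B$-module, with $A$ acting by left multiplication and $y$ acting by $N$. Define $\pi:B\to A$ by $\pi(b)=b\cdot1$. This map is the identity on $A$ and preserves the number of $x$'s. It has three further properties.
\begin{enumerate}
\item It is a map of dg $H$-bimodules, because $N$ commutes with $d_0$ and with right multiplication by $H$.
\item It satisfies $\Delta\pi=(\pi\otimes\pi)\Delta$, because $N$ is a coderivation and so $\Delta:A\to A\otimes A$ is $B$-linear.
\item It satisfies $\pi\nu=N$ on $A$, because $[y,x]$ acts on $A$ as left multiplication by $x$.
\end{enumerate}
By (1) and (2), the formula $h(\psi)=-\pi\circ[\Theta,\psi]|_H$ defines an operator of degree $-1$ on $\mathfrak b_n$. Applying $-\pi$ to (\ref{jacobi}) and using (1) and (3), we obtain $[d_0,h(\psi)]+h([d_0,\psi])=n\psi$.
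\end{proof}

\begin{theorem}\label{mult}
A dg bialgebra over a field of characteristic zero has a multiplicative perturbation formula if and only if it has a multiplicative connection. Every multiplicative connection is the weight one part of such a formula.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{first}. Let $\theta$ be a multiplicative connection. Let $\delta$ be the continuous biderivation of $\tilde A$ with $\delta|_H=d$ and $\delta x=x^2$; it squares to zero. We construct square-zero continuous biderivations $\delta_n$ of degree $1$ such that $\delta_nx=x^2$ and $\delta_n-\delta$ raises the weight by at least $n$. Start with $\delta_1=d^x$.

Given $\delta_n$, let $\psi\in\mathfrak b_n$ be the part of $\delta_n-\delta$ that raises the weight by exactly $n$. The corresponding part of the equation $\delta_n^2-\delta^2=0$ is $[d_0,\psi]=0$. By Lemma \ref{euler}, $\psi=[d_0,\gamma_n]$ for some $\gamma_n\in\mathfrak b_n$ of degree $0$. For $n=1$ we take $\gamma_1=-\theta$, which is permitted by (\ref{conn}). Now $e^{\gamma_n}$ is a bialgebra automorphism fixing $x$, and $\delta_{n+1}=e^{\gamma_n}\delta_ne^{-\gamma_n}$ agrees with $\delta_n-\psi$ up to terms raising the weight by more than $n$. This completes the induction.

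The limit $\Gamma=\lim_ne^{\gamma_n}\cdots e^{\gamma_1}$ is a bialgebra automorphism of $\tilde A$ with $\Gamma d^x=\delta\Gamma$. Hence $\Gamma^{-1}|_H$ is a multiplicative perturbation formula, and its weight one part is $\theta$.
\end{proof}

Together with Theorem \ref{main}, this gives an involutive isomorphism of complete dg bialgebras $\tilde A\to\tilde A^x$. The hypothesis on the characteristic cannot be removed.

\begin{prop}\label{charp}
Over any field of characteristic $p>0$ there is a cocommutative dg bialgebra that has a multiplicative connection but no multiplicative perturbation formula.
\end{prop}
\begin{proof}
Let $z,v,r$ have degrees $0,1,-1$, and consider the commutative dg algebra
\[Q=\ground[z]\otimes\Lambda(v,r)\big/(z^{p+1},\,z^{p-1}v,\,zr,\,vr),\qquad dz=v,\quad dr=z^p.\]
Its maximal ideal $\mathfrak m$ has the basis $z,\dots,z^p$, $v,zv,\dots,z^{p-2}v$, $r$. It is acyclic, because $d(z^i)=iz^{i-1}v$ for $0<i<p$ and $dr=z^p$. The dual $C=Q^*$ is a cocommutative dg coalgebra. Let $c_i\in C$ be the element of the dual basis corresponding to $z^i$, for $0\le i\le p$. Then $\Delta c_n=\sum_{i+j=n}c_i\otimes c_j$ and $dc_1=0$. Let $H$ be the tensor algebra on $C$ modulo the relation $c_0=1$. It is freely generated by $\mathfrak m^*$, and the coproduct of $C$ makes it a cocommutative dg bialgebra.

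The map $C\to H$ corresponds to an element $G\in1+\mathfrak m\otimes H$ which is closed, invertible and grouplike over $Q$. Let $P\subset A_1$ be the subcomplex of primitive elements. Then $GxG^{-1}-x$ is a cocycle in the acyclic complex $\mathfrak m\otimes P$, so it equals $d_0\omega$ for some $\omega\in\mathfrak m\otimes P$ of degree $0$. There is a unique derivation $\theta:H\to A_1$ with $\theta(G)=\omega G$. The identities
\[d_0(\omega G)=Gx-xG,\qquad\Delta(\omega G)=\omega G\otimes G+G\otimes\omega G\]
show that $\theta$ is a multiplicative connection.

Suppose that $\phi$ is a multiplicative perturbation formula, with weight one part $\phi_1$. For $b\in\tilde A$, let $K(b)$ be the component in $A_1^{\otimes p}$ of the iterated coproduct of $b$. Since $\phi_1(c_0)=0$, multiplicativity gives
\[K(\phi(c_p))=\phi_1(c_1)^{\otimes p}.\]
On the other hand, for a word $b$ of weight $p$, the element $K(b)$ is a sum of $p!$ terms, one for each way of distributing the $x$'s among the $p$ tensor factors. As $H$ is cocommutative, these terms are obtained from one of them by permuting the factors. If $\lambda:A_1\to\ground$ is a linear map of degree $0$, then $\lambda^{\otimes p}$ is invariant under permutations, so $\lambda^{\otimes p}K=0$. Hence $\lambda(\phi_1(c_1))^p=0$ for all such $\lambda$, and $\phi_1(c_1)=0$. Equation (\ref{conn}) for $\phi_1$ now gives $[x,c_1]=0$, which is false.
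\end{proof}

\subsection{The range of the decomposition theorem}
For the Hodge bialgebra, $x$ is gauge equivalent to the MC element $tx\alpha t$ by \cite[Theorem 3.11]{CL}, and this element commutes with $s$ and $t$. So, up to isomorphism, a perturbation can be made $H$-linear without changing the action of $H$. We determine all algebras with this property. The link between conjugating an action and commuting with it, used below, also appears in \cite[Proposition 1]{Vok}.

\begin{theorem}\label{gauge}
The following conditions on a dg algebra $H$ are equivalent.
\begin{enumerate}
\item There is an element $g\in\tilde A$ of degree $0$, with weight zero part $1$, such that $g\cdot x$ commutes with $H$.
\item There is an element $w\in A_1$ of degree $0$ such that $x+d_0w$ commutes with $H$.
\item Either $H$ is acyclic, or $H\cong\End(W)\times H'$, where $W$ is a finite-dimensional complex with one-dimensional cohomology and $H'$ is an acyclic dg algebra, possibly zero.
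\end{enumerate}
Given $w=w'xw''$ as in (2), let $\phi$ be the perturbation formula of the connection $[w,-]$. Then one can take $g=(1+\phi(w')xw'')^{-1}$, and $\phi(a)=g^{-1}ag$ for $a\in H$.
\end{theorem}
\begin{proof}
If $g=1-w+\cdots$, then the weight one part of $g\cdot x$ is $x+d_0w$. So (1) implies (2). Given (2), the derivation $[w,-]$ satisfies (\ref{conn}). Since $\phi$ is an algebra map, equation (\ref{fix}) becomes
\[\phi(a)=a+\phi(w')xw''a-\phi(a)\phi(w')xw'',\]
that is, $\phi(a)=g^{-1}ag$. Composing $\phi$ with conjugation by $g$, we see that the inclusion $H\to\tilde A^{g\cdot x}$ is a dg map. This is (1).

Assume (3). If $H$ is acyclic, then $x$ is a coboundary in $A_1$ and (2) holds. Otherwise choose a closed rank one idempotent $q\in\End(W)$ cohomologous to $\id_W$; it is cohomologous to $1$ in $H$. The map $\mu$ identifies the dg bimodule $HqxqH$ with a shift of $\End(W)$. Let $e$ be the element corresponding to $\id_W$. It is closed, commutes with $H$, and is cohomologous to $qxq$ and hence to $x$. So (2) holds.

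Finally assume (2), put $e=x+d_0w$, and suppose that $H$ is not acyclic. By Proposition \ref{first} its cohomology is $\ground$. We first note the following fact.
\begin{quote}
$(*)$ Every chain map $f:U\to V$ between left, or between right, dg $H$-modules is homotopic to an $H$-linear chain map.
\end{quote}
Indeed, consider the bimodule map $A_1\to\Hom(U,V)$ sending $x$ to $f$. The image of $e$ is an $H$-linear chain map, and the image of $w$ provides the homotopy.

Write $e=\sum l_ixr_i$, where each of the families $(l_i)$ and $(r_i)$ is homogeneous and linearly independent. Since $e$ is closed and commutes with $H$, the span of the $l_i$ is a finite-dimensional dg left ideal. It is not acyclic, because $e$ is not a coboundary. Let $W$ be a composition factor of this dg module that is not acyclic.

Every nonzero homogeneous cocycle in $\End_H(W)$ is invertible, because its kernel is a dg submodule. Applying $(*)$ to a chain map $W\to W$ of rank one on cohomology, we conclude that the cohomology of $W$ is one-dimensional. After a shift, it lies in degree $0$. The cocycles of $\End_H(W)$ act faithfully on this cohomology, so they are the scalars, and none of the nonzero ones is a coboundary. Hence the differential on $\End_H(W)$ is zero, and $\End_H(W)=\ground$.

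By $(*)$ there are quasi-isomorphisms $W\to H$ of left dg modules and $W^*\to H$ of right dg modules. Their product is a quasi-isomorphism of dg bimodules
\[j:\End(W)=W\otimes W^*\to H.\]
The action map $\rho:H\to\End(W)$ is also a quasi-isomorphism. Since $\End_H(W)=\ground$, the bimodule endomorphism $\rho j$ of $W\otimes W^*$ is a scalar, necessarily nonzero. So $H$ is the direct sum of the dg ideals $\operatorname{im}j$ and $\ker\rho$. The first is isomorphic to $\End(W)$ as a dg algebra and the second is acyclic. This is (3).
\end{proof}

\begin{example}
For the Hodge bialgebra take $w=xs-sxt$. Then $[w,-]$ is the connection (\ref{hodgeconn}), and $g^{-1}=1+xs-\alpha sxt=\beta^{-1}(1-t+\alpha t)$. This is the gauge transformation of \cite{CL}.
\end{example}

The operator $g$ of \cite{CL} does not preserve products, and for this reason it has to be modified there before it can be applied to $A_\infty$ algebras. No other choice of $g$ would avoid this.

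\begin{cor}\label{nogroup}
Let $H$ be a dg bialgebra. If the element $g$ in Theorem \ref{gauge}(1) can be chosen grouplike, then $H=\ground$.
\end{cor}
\begin{proof}
If $g=1-w+\cdots$ is grouplike, then $w$ is primitive, and so is $e=x+d_0w$. Let $\epsilon$ be the counit. For any $m\in A_1$, applying $\epsilon\mu\otimes\id$ to the $A_1\otimes H$ component of $\Delta m$ gives $\mu(m)$. Hence $\mu(e)=\epsilon\mu(e)\cdot1=1$. Under the identification $axb\mapsto(-1)^{|a|}a\otimes b$, the element $e$ is therefore a separability idempotent of the ungraded algebra $H$. An algebra over a field with a separability idempotent is finite-dimensional and semisimple \cite[Chapter 10]{Pie}.

Since $H$ has a counit, it is not acyclic, so $H=\End(W)\times H'$. The unit $u$ of $H'$ equals $d\sigma$ for some $\sigma\in H'$ of degree $-1$. Let $c$ be the image of $e$ under the bimodule map $A_1\to H$ sending $x$ to $\sigma$. Then $c$ is graded central of degree $-1$, and $dc=u\mu(e)=u$. As $H$ is finite-dimensional, $c$ generates a nilpotent ideal, so $c=0$ and $u=0$. Thus $H=\End(W)$, and the existence of $\epsilon$ forces $\dim W=1$.
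\end{proof}

\subsection{Perturbations of diagrams}
In Markl's problem one perturbs the differential of one complex in a diagram, and the remaining differentials have to be found. To cover problems of this kind we treat the differential as an element, as in \cite{BL}. Let $H\langle D\rangle$ be obtained from $H$ by adjoining $D$ of degree $1$ with $D^2=0$ and $[D,a]=da$. The HPL for $H$ then concerns the map $\ground[D]/(D^2)\to H\langle D\rangle$. The first order criterion holds for every map of graded algebras.

\begin{theorem}\label{relative}
The following conditions on a map of graded algebras $S\to T$ are equivalent.
\begin{enumerate}
\item Every derivation of degree $0$ from $S$ to a graded $T$-bimodule extends to $T$.
\item Let $E$ be a complete algebra, and let $\rho:T\to E$ and $\sigma:S\to E$ be algebra maps that agree on $S$ modulo $F^1$. Then $\sigma$ extends to an algebra map $T\to E$ congruent to $\rho$ modulo $F^1$.
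\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) is the case of (2) in which $E=T\oplus M$ is a split square-zero extension with $F^1=M$, and $\rho$ is the inclusion.

Assume (1). Choose an extension to $T$ of the universal derivation $S\to T\otimes_S\Omega^1S\otimes_ST$, where $\Omega^1S$ is the kernel of the multiplication $S\otimes S\to S$. This choice gives an extension $\tilde\delta$ of every derivation $\delta:S\to M$ of degree $0$, naturally in the $T$-bimodule $M$.

We construct compatible algebra maps $\phi_n:T\to E/F^n$ extending $\sigma$, starting from $\phi_1=\rho$. Given $\phi_n$, make $M_n=F^1/F^{n+1}$ a $T$-bimodule, using $\phi_n$ on the left and $\rho$ on the right. Then $\delta_n=\sigma-\rho:S\to M_n$ is a derivation. Put $\phi_{n+1}=\rho+\tilde\delta_n$. It extends $\sigma$, and it is congruent to $\phi_n$ modulo $F^n$; for $n>1$ this follows from naturality for the projection $M_n\to M_{n-1}$. Therefore
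\[\phi_{n+1}(ab)=\rho(a)\rho(b)+\tilde\delta_n(a)\rho(b)+\phi_n(a)\tilde\delta_n(b)=\phi_{n+1}(a)\phi_{n+1}(b).\]
The limit of the $\phi_n$ is the required map.
\end{proof}

\begin{example}
Strong homotopy equivalences \cite{Mar} between complexes $U$ and $V$ are modules over the path algebra $H$ of a quiver with two vertices. Its arrows are the homogeneous components of series $f:U\to V$ and $g:V\to U$, in degrees $0,-2,\dots$, and $h:U\to U$ and $l:V\to V$, in degrees $-1,-3,\dots$. The differential is
\[df=fh-lf,\qquad dg=gl-hg,\qquad dh=gf-h^2-1_U,\qquad dl=fg-l^2-1_V.\]
Let $T=H\langle D\rangle$, and let $S$ be the subalgebra generated by $1_U$ and $1_UD$. Let $\delta:S\to M$ be a derivation of degree $0$. Subtracting an inner derivation, we may assume that $\delta(1_U)=0$. Then $x=\delta(1_UD)$ satisfies $x=1_Ux1_U$ and $[D,x]=0$. Put $\eta=f_0xg_0$, where $f_0$ and $g_0$ are the components of degree $0$, and set
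\[\delta D=x+\eta,\qquad\delta f=fxh,\qquad\delta g=hxg,\qquad\delta h=hxh,\qquad\delta l=fxg-\eta.\]
For $a=f,g,h,l$, the expression $[D,\delta a]-\delta(da)$ equals, respectively,
\[fx-\eta f,\qquad g\eta-xg,\qquad-xh-hx,\qquad-\eta l-l\eta.\]
In each case this is $-[x+\eta,a]$. Also $x+\eta$ commutes with $D$ and with $1_U$. So $\delta$ extends to $T$. By Theorem \ref{relative}, a filtration-raising perturbation of the differential of $U$ extends to a perturbation of $V$ and of the whole strong homotopy equivalence. This is Markl's Ideal Perturbation Lemma.
\end{example}

\end{document}
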